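\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{subsection}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Multiplication of polynomials on multiplicity free spaces]{Multiplication of polynomials on\\ multiplicity free spaces and\\ Littlewood-Richardson coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be the polynomial ring on a multiplicity free representation of a complex reductive group $K$, with irreducible summands $S_\lambda\simeq V_\lambda$. Graham and Hunziker asked whether $S_\lambda\cdot S_\mu$ contains every $S_\nu$ that occurs in $V_\lambda\otimes V_\mu$. For Hermitian symmetric spaces they derived a Littlewood-Richardson rule from a conjecture of Stanley. This paper answers their question, unconditionally, for all saturated multiplicity free representations, irreducible or not. Among the indecomposable ones, the answer is yes precisely for the Hermitian representations and eight further families, and in these cases all products are determined. A refinement for single products of minors and a version for symmetric spaces with arbitrary restricted root system are also proved, as are the multiplicity formulas that Graham and Hunziker conjectured in the two exceptional cases.
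\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $X$ be a multiplicity free representation of a connected complex reductive group $K$, and write
$$
S=\CC[X]=\bigoplus_{\lambda\in\Lambda}S_\lambda ,
$$
where $S_\lambda$ is a copy of the irreducible module $V_\lambda$ of highest weight $\lambda$. The span $S_\lambda\cdot S_\mu$ of all products is a quotient of $V_\lambda\otimes V_\mu$. Graham and Hunziker \cite{GH} asked whether this is the only constraint on it.

\begin{question}
If $\lambda,\mu,\nu\in\Lambda$ and $V_\nu\hookrightarrow V_\lambda\otimes V_\mu$, must $S_\nu$ lie in $S_\lambda\cdot S_\mu$?
\end{question}

They observed that trivial counterexamples arise when $K$ does not contain the scalars, and proposed the irreducible representations with scalars as the natural setting. We allow reducible representations as well. Call $X$ \emph{saturated} if the image of $K$ in $GL(X)$ contains all automorphisms that are scalar on each irreducible summand. Only this image matters, so we identify representations whose images are isomorphic linear groups. A saturated representation is a product of indecomposable saturated ones, and the answer for a product is yes exactly when it is yes for every factor. We write $K'$ for the derived group of $K$, $\bar\lambda$ for the highest weight of $V_\lambda$ as a $K'$-module, and $\deg\lambda$ for the multidegree of $S_\lambda$ with respect to the summands of $X$.

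\subsection{}\label{main}
We call $X$ \emph{Hermitian} if it is the module $\mathfrak p^+$ of an irreducible Hermitian symmetric space. These are $\CC^p\otimes\CC^q$ for $K'=SL_p\times SL_q$, the modules $S^2\CC^n$ and $\wedge^2\CC^n$ for $SL_n$, and the modules $\CC^n$, $\CC^{16}$, $\CC^{27}$ for $SO_n$, $Spin_{10}$, $E_6$. Here $\Lambda$ is identified with the set of partitions with at most $r$ parts, where $r$ is the rank.

For Hermitian $X$, Conjecture~A of \cite{GH} says that the answer to the question is yes. Conjecture~B, due to Ruitenburg \cite{Rui} for tube domains, says that $S_\nu\subseteq S_\lambda\cdot S_\mu$ exactly when the Littlewood-Richardson coefficient $c^\nu_{\lambda\mu}$ is non-zero. The main theorem of \cite{GH} deduces Conjecture~B from Stanley's positivity conjecture for Jack polynomials \cite[Conjecture 8.3]{St}. Our main result assumes neither Stanley's conjecture nor that $X$ is Hermitian.

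Table~\ref{T} lists eight non-Hermitian families. It shows the general form of $\bar\lambda$, with $a,b,c\ge0$ and fundamental weights numbered as in Bourbaki (see \cite{HU,Kn}), and some linear functions $h$ of $\lambda$.

\begin{table}[h]
\begin{center}\small
\begin{tabular}{|l|l|l|l|l|}
\hline
&$K'$&$X$&$\bar\lambda$&$h$\\
\hline
1&$Sp_{2n}$, $n\ge2$&$\CC^{2n}$&$a\varpi_1$&none\\
2&$G_2$&$\CC^7$&$a\varpi_1$&$a$\\
3&$Spin_7$&$\CC^8$&$a\varpi_3$&$a$\\
4&$Sp_{2n}\times SL_2$, $n\ge2$&$\CC^{2n}\otimes\CC^2$&$a(\varpi_1+\varpi')+b\varpi_2$&$a,\ a+2b$\\
5&$Spin_9$&$\CC^{16}$&$a\varpi_4+b\varpi_1$&$a,\ a+2b$\\
6&$SL_n$, $n\ge3$&$\CC^n\oplus(\CC^n)^*$&$a\varpi_1+b\varpi_{n-1}$&$a+b$\\
7&$Spin_8$&$\CC^8_+\oplus\CC^8_-$&$a\varpi_3+b\varpi_1+c\varpi_4$&$a+b,\ b+c,\ a+c$\\
8&$SL_4$&$(\CC^4\oplus\wedge^2\CC^4)^*$&$a\varpi_1+b\varpi_2+c\varpi_3$&$a+b,\ b+c$\\
\hline
\end{tabular}
\end{center}
\vspace{.5pc}
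\caption{The non-Hermitian spaces with a positive answer}\label{T}
\end{table}

\begin{thm}
Let $X$ be an indecomposable saturated multiplicity free representation. The answer to the question is yes if and only if $X$ is Hermitian or appears in Table~\ref{T}. In these cases the products are as follows.
\begin{itemize}
\item[(a)] If $X$ is Hermitian, then $S_\nu\subseteq S_\lambda\cdot S_\mu$ if and only if $c^\nu_{\lambda\mu}\ne0$.
\item[(b)] If $X$ is in Table~\ref{T}, then $S_\nu\subseteq S_\lambda\cdot S_\mu$ if and only if $\deg\nu=\deg\lambda+\deg\mu$ and
$$
|h(\lambda)-h(\mu)|\le h(\nu)\le h(\lambda)+h(\mu)
$$
for every listed $h$. In row~5, and in row~4 with $n=2$, there is one further condition: if $a=0$ for all three weights, then $b(\lambda)+b(\mu)+b(\nu)$ is even.
\end{itemize}
\end{thm}

So in the irreducible setting proposed in \cite{GH}, the answer is no only for $Sp_{2n}\times GL_3$ with $n\ge2$ and for $Sp_4\times GL_m$ with $m\ge3$. The negative cases are treated in Section~\ref{S:no}, part (a) in Sections~\ref{S:minors}--\ref{S:mult}, and part (b) in Section~\ref{S:gauss}.

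We prove three further results along the way. For symmetric and skew-symmetric matrices, Conjecture~A holds for each single product of real minors (Theorem~\ref{cyclic}). On every symmetric space, whatever its restricted root system, the answer to the question is yes after the weights are doubled (Theorem~\ref{double}). Finally, the tensor product multiplicities for $Spin_{10}$ and $E_6$ are those conjectured in \cite[\S6.4]{GH} (Propositions~\ref{EIII} and~\ref{EVII}).

In most negative cases we show that no rule made of linear inequalities and congruences exists. The exceptions are $\CC^n\oplus\wedge^2\CC^n$ for $n\ge5$ and $(\CC^n)^*\oplus\wedge^2\CC^n$ for even $n\ge6$. There we answer the question but do not determine all products. Stanley's conjecture itself is not proved here.

\subsection{Related work}
Graham and Hunziker proved Conjecture~B for $\CC^p\otimes\CC^q$ and in rank at most two, and showed that Conjectures A and B are equivalent in classical type. We use these results. Safonkin \cite{Sa} has announced a product formula for the Macdonald structure constants with $c^\nu_{\lambda\mu}=1$, and reports a formal proof of Stanley's conjecture for that case by Mickler.

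Bravi and Gandini \cite{BG} study products on reductive spherical homogeneous spaces of type~A. They rely on Stanley's conjecture, or on his Pieri rule when the root system is a sum of systems of rank one. Rows 5 and 7 involve the same products as their spaces $Spin_9/Spin_7$ and $Spin_8/G_2$, and the products in row~6 are due to Rudin \cite[\S12.4]{Rud}. We give independent proofs in all these cases.

Our use of squares is in the spirit of the proof of Weintraub's conjecture in \cite{BCI}. The determinants in Section~\ref{S:minors} are the familiar semi-invariants of quivers \cite{DW}, and averaging a determinant over random coefficients goes back at least to Godsil and Gutman \cite{GG}.

\section{Two obstructions}\label{S:no}

\subsection{}\label{list}
The indecomposable saturated multiplicity free representations were classified by Kac \cite{Kac}, Benson and Ratcliff \cite{BR}, and Leahy \cite{Le}; see also \cite{Kn}. Each one that is neither Hermitian nor in Table~\ref{T} has one of the following forms.
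\begin{itemize}
\item[(i)] $\CC^{2n}\otimes\CC^m$ for $Sp_{2n}\times SL_m$, where $n\ge2$, $m\ge3$, and $n=2$ or $m=3$.
\item[(ii)] $(U\otimes W_1)\oplus(U\otimes W_2)$, where $U$ is the standard module of a simple factor $SL_n$ or $Sp_{2n}$ of $K'$, and the $W_i$ are modules, possibly trivial, for the other factors.
\item[(iii)] $(\CC^n)^*\oplus(\CC^n\otimes\CC^m)$ for $SL_n\times SL_m$, where $n\ge3$ and $m\ge2$.
\item[(iv)] $(\CC^n)^*\oplus\wedge^2\CC^n$ for $SL_n$, where $n\ge5$.
\item[(v)] $\CC^n\oplus\wedge^2\CC^n$ for $SL_n$, where $n\ge5$.
\end{itemize}
For $n=4$ the last two both give row~8 of the table.

\subsection{}\label{overlap}
The first obstruction comes from a single simple root.

\begin{prop}
Let $f_1,f_2\in S$ be highest weight vectors of weights $\eta_1,\eta_2$, where $f_1$ is irreducible and does not divide $f_2$. Suppose that $n_i=\langle\eta_i,\alpha^\vee\rangle$ is positive for $i=1,2$ and some simple root $\alpha$. For positive integers $a,b,c,d$ put
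$$
\lambda=a\eta_1+b\eta_2,\qquad\mu=c\eta_1+d\eta_2,\qquad\nu=\lambda+\mu-\alpha .
$$
Then $\nu\in\Lambda$ and $V_\nu\hookrightarrow V_\lambda\otimes V_\mu$, while $S_\nu\subseteq S_\lambda\cdot S_\mu$ if and only if $ad\ne bc$.
\end{prop}

\begin{proof}
Let $Y$ be a root vector for $-\alpha$. The polynomial $f_3=n_2f_2\,Yf_1-n_1f_1\,Yf_2$ is killed by all simple raising operators. It is non-zero, since otherwise $f_1$ would divide $Yf_1$, a non-zero polynomial of the same degree and a different weight. So $f_1^{a+c-1}f_2^{b+d-1}f_3$ is a highest weight vector of weight $\nu$.

Put $f=f_1^af_2^b$ and $g=f_1^cf_2^d$. Up to a scalar, $S_\lambda\otimes S_\mu$ has exactly one highest weight vector of weight $\nu$, namely
$$
(cn_1+dn_2)\,Yf\otimes g-(an_1+bn_2)\,f\otimes Yg .
$$
By the Leibniz rule its image in $S$ is $(ad-bc)f_1^{a+c-1}f_2^{b+d-1}f_3$.
\end{proof}

The proposition applies with $f_1$ linear in the following cases. In (i), view $X$ as matrices with columns $x_1,\dots,x_m$, and let $\omega$ be the symplectic form. Take $f_1=x_{11}$ and
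$$
f_2=x_{11}\,\omega(x_2,x_3)-x_{12}\,\omega(x_1,x_3)+x_{13}\,\omega(x_1,x_2).
$$
Both have weight $\varpi_1$ for $Sp_{2n}$, and $f_1\nmid f_2$ because $n\ge2$. In (ii), take the two linear highest weight vectors. In (iii), take $f_1$ on the second summand and $f_2$ in the span of the $m$ contractions of the two summands; they have the same non-zero weight for $SL_m$. In (iv) with $n$ odd, take $f_1$ on the first summand and let $f_2$ be a Pfaffian of size $n-1$; they have the same non-zero weight for $SL_n$. In all these cases the answer is no.

\begin{rem}
The set $ad=bc$ meets the plane $a=1$, $b=c$ in a parabola. Hence in these cases the triples with $S_\nu\subseteq S_\lambda\cdot S_\mu$ are not described by any finite Boolean combination of linear inequalities and congruences.
\end{rem}

\subsection{}\label{model}
In case (v) we may take $S=\Sym(V\oplus\wedge^2V)$ with $\dim V\ge5$. Every irreducible polynomial $GL(V)$-module occurs once in $S$, and its degree in $V$ is its number of odd columns. Denote shapes by their column lengths in brackets, and let
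$$
\lambda=\mu=[4,1],\qquad\nu=[5,3,2].
$$
The multidegrees add up, and the Littlewood-Richardson rule gives $V_\nu\hookrightarrow V_\lambda\otimes V_\mu$. On the other hand $S_\lambda\subseteq V\cdot S_{[4]}$, so that
$$
S_\lambda\cdot S_\mu\subseteq\Sym^2(V)\cdot S_{[4]}\cdot S_{[4]} .
$$
The module $S_{[4]}\cdot S_{[4]}$ is a quotient of $\wedge^4V\otimes\wedge^4V$ with even columns, so its shapes are among $[4,4]$, $[6,2]$ and $[8]$. None of these is contained in $\nu$. By the Pieri rule $S_\nu\not\subseteq S_\lambda\cdot S_\mu$, and the answer is no.

It remains to treat (iv) with $n$ even. Inverting the Pfaffian does not change the answer, since we may multiply $S_\lambda$, $S_\mu$, $S_\nu$ by $\Pf^k$, $\Pf^k$, $\Pf^{2k}$. The map $(\xi,x)\mapsto(x\xi,x)$ identifies the open sets $\Pf\ne0$ in (iv) and (v), compatibly with $SL_n$ and with the two-dimensional tori of scalars. So the answer is no here too. This proves the ``only if'' part of the first assertion of Theorem~\ref{main}.

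\section{Products of minors and Pfaffians}\label{S:minors}

\subsection{}
In this section $K=GL_n(\CC)$ and $V=\CC^n$. Either $X$ consists of the symmetric matrices of size $n=r$ and $K_0=GL_r(\RR)$, or $X$ consists of the skew-symmetric matrices of size $n=2r$ and $K_0=GL_r(\HH)$. We write quaternions as blocks $\left(\begin{smallmatrix}z&w\\-\bar w&\bar z\end{smallmatrix}\right)$. The group $K_0$ is Zariski dense in $K$ and stable under transposition.

For an $n\times k$ matrix $A$, let $\wedge A\in\wedge^kV$ be the product of its columns. In the symmetric and the skew case respectively, put
$$
f_A(x)=\det(A^TxA),\quad\hat A=(\wedge A)^{\otimes2};
\qquad\quad
f_A(x)=\Pf(A^TxA),\quad\hat A=\wedge A .
$$
For fixed $k$ the $f_A$ span an irreducible module, which $f_A\mapsto\hat A$ embeds equivariantly in $(\wedge^kV)^{\otimes2}$ or $\wedge^kV$. We call $f_A$ a \emph{real minor} if $A$ consists of the first $k$ columns of an element of $K_0$, with $k$ even in the skew case. The highest weight vector of $S_\lambda$ is a product of leading real minors, one for each column of $\lambda$.

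Let $\partial$ be the matrix of derivations with $\partial_{pq}x_{ij}=\delta_{pi}\delta_{qj}\pm\delta_{pj}\delta_{qi}$, where the sign is $+$ in the symmetric case. The operators $f_B(\partial)$ behave like the $f_A$, with $V^*$ in place of $V$.

\subsection{}\label{wick}
Let $g_{ab}$ be independent random variables. In the skew case they are standard real Gaussians. In the symmetric case they are quaternions whose entries $z,w$ are independent standard complex Gaussians.

\begin{lemma}
If the two products have the same degree, then
$$
\Bigl(\prod_bf_{B_b}(\partial)\Bigr)\Bigl(\prod_af_{A_a}\Bigr)=\EE\,\det\bigl(A_a^TB_b\otimes g_{ab}\bigr)_{a,b}.
$$
\end{lemma}

\begin{proof}
Form the block diagonal matrices $\xi=\bigoplus A_a^TxA_a$ and $\eta=\bigoplus B_b^T\partial B_b$. In the symmetric case tensor both with $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and recall that $\Pf(C\otimes J)=\det C$ for symmetric $C$. In both cases the left side is $\Pf(\eta)\Pf(\xi)$.

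Let $y$ be the random matrix on the right side. The entries of a Gaussian quaternion $g$ satisfy $\EE(g_{\alpha\gamma}g_{\beta\delta})=J_{\alpha\beta}J_{\gamma\delta}$. It follows in both cases that
$$
\eta_{kl}(\xi_{ij})=\EE(y_{ik}y_{jl})-\EE(y_{il}y_{jk}).
$$
Now $\Pf(\eta)\Pf(\xi)$ is a signed sum of products of these numbers. The sum runs over a perfect matching $m$ of the rows of $y$, a perfect matching $m'$ of its columns, and a bijection from $m$ to $m'$. For fixed $m$, choosing $m'$, the bijection and one term of each difference amounts to choosing a permutation $w$, and the resulting sign is $\sgn w$. So the sum equals
$$
\sum_w\sgn(w)\sum_m\prod_{\{i,j\}\in m}\EE\bigl(y_{i,w(i)}\,y_{j,w(j)}\bigr),
$$
which is $\EE\det y$ by Wick's formula.
\end{proof}

\subsection{}\label{cyclic}
The lemma shows that multiplying real minors loses no isotypic component.

\begin{thm}
Let $f_1,\dots,f_p$ be real minors and $\nu\in\Lambda$. Then $S_\nu$ lies in the $K$-module generated by $f_1\cdots f_p$ if and only if $V_\nu$ occurs in the $K$-module generated by $f_1\otimes\dots\otimes f_p$.
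\end{thm}

\begin{proof}
The first condition clearly implies the second. Assume the second, and write $f_a=f_{A_a}$. For $h\in K_0$, let $B_b$ consist of the first $\nu'_b$ columns of $h$, or the first $2\nu'_b$ in the skew case. Here $\nu'$ is the conjugate partition. As $h$ varies, the tensors $\bigotimes\hat B_b$ span a copy of $V_\nu^*$. By complete reducibility we can therefore choose $h$ so that some $K$-invariant linear form is non-zero on $\bigotimes\hat A_a\otimes\bigotimes\hat B_b$.

We claim that $\Delta(g)=\det(A_a^TB_b\otimes g_{ab})$ is then a non-zero polynomial. For scalar variables $g_{ab}$, the coefficient of a monomial in $\det(g_{ab}A_a^TB_b)$ is the signed sum of the complete contractions in one double coset of two Young subgroups. By the first fundamental theorem for $GL(V)$, these sums span the invariant forms evaluated on $\bigotimes\wedge A_a\otimes\bigotimes\wedge B_b$. This proves the claim in the skew case. In the symmetric case, apply it with every $A_a$ and $B_b$ listed twice, and use that $\HH$ is a real form of $M_2(\CC)$.

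In both cases $\Delta(g)$ is the determinant of the complex form of a quaternionic matrix. The quaternions come from $A_a^TB_b$ in the skew case and from $g_{ab}$ in the symmetric case, and the other factor is real. Such a determinant is non-negative, because it is real and the quaternionic general linear group is connected. Hence $\EE\Delta>0$.

By Lemma~\ref{wick}, the operator $\prod f_{B_b}(\partial)$ does not kill $f_1\cdots f_p$. This operator lies in the summand dual to $S_\nu$. So $f_1\cdots f_p$ has a non-zero component in $S_\nu$, and the theorem follows since $S$ is multiplicity free.
\end{proof}

\begin{cor}
Conjectures A and B hold for $S^2\CC^n$ and $\wedge^2\CC^n$.
\end{cor}

\begin{proof}
Let $f_\lambda$ and $f_\mu$ be highest weight vectors. The tensors $kf_\lambda\otimes k'f_\mu$ with $k,k'\in K_0$ span $S_\lambda\otimes S_\mu$. Each is the image of a tensor product of real minors under an equivariant map, so the theorem gives Conjecture~A.

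For skew matrices of size $2r+1$ the tensor product multiplicities are the same as for size $2r$, and each $S_\lambda$ contains its analogue for size $2r$. So Conjecture~A holds there too. Conjecture~B follows by \cite[\S6.1]{GH}, which rests on the saturation theorem \cite{KT,DW}.
\end{proof}

\section{Symmetric spaces and non-negative invariants}

\subsection{}\label{positive}
In this section $K$ is semisimple and simply connected, $M$ is the fixed group of an involution $\tau$, and $R=\CC[K/M]=\bigoplus R_\lambda$. Let $K_0$ be the connected real form of $K$ on which $\tau$ is a Cartan involution. Then $M_0=K_0\cap M$ is compact and Zariski dense in $M$, and $K_0=M_0P_0$ for a minimal parabolic subgroup $P_0$. By the Cartan-Helgason theorem \cite[Ch.~V]{Hel}, an irreducible module with an $M$-fixed vector has a highest weight vector on which $P_0$ acts by a positive character. This character determines the module.

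Fix summands $R_\lambda,R_\mu,R_\nu$. Let $w_1,w_2,w_3$ be such highest weight vectors in $W_1=V_\lambda^*$, $W_2=V_\mu^*$ and $W_3=V_\nu$.

\begin{lemma}
Suppose that a non-zero invariant form $t$ on $W_1\otimes W_2\otimes W_3$ satisfies $t(k_1w_1,k_2w_2,k_3w_3)\ge0$ for all $k_i\in K_0$. Then $R_\nu\subseteq R_\lambda\cdot R_\mu$.
\end{lemma}

\begin{proof}
The orbit $M_0w_i$ spans $W_i$, so the given function is not identically zero on $M_0^3$. Integrating over $M_0^3$ gives $t(e_1,e_2,e_3)>0$, where $e_i=\int_{M_0}kw_i\,dk$ is fixed by $M$. Thus the equivariant map $W_1\otimes W_2\to V_\nu^*$ defined by $t$ sends $e_1\otimes e_2$ to a non-zero $M$-fixed vector. The matrix coefficients of that vector form $R_\nu$. They are also matrix coefficients of $e_1\otimes e_2$, and so lie in $R_\lambda\cdot R_\mu$.
\end{proof}

\subsection{}\label{double}
Squares provide such forms on every symmetric space.

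\begin{thm}
If $V_\nu\hookrightarrow V_\lambda\otimes V_\mu$, then $R_{2\nu}\subseteq R_{2\lambda}\cdot R_{2\mu}$.
\end{thm}

\begin{proof}
Let $s\ne0$ be an invariant form on $W_1\otimes W_2\otimes W_3$. The complex conjugate $\overline W_i$ of the $K_0$-module $W_i$ is isomorphic to $W_i$, since $P_0$ acts on $\bar w_i$ and $w_i$ by the same character. So $w_i\otimes\bar w_i$ generates the irreducible module of twice the highest weight. Let $t$ be the restriction of $s\otimes\bar s$ to these three modules. Its values on the $K_0$-orbits are $|s(k_1w_1,k_2w_2,k_3w_3)|^2$, so Lemma~\ref{positive} applies.
\end{proof}

The factor $2$ cannot be dropped. For $SL_2/SO_2$, the adjoint module occurs in its own tensor square, but only in the exterior square.

\section{Multiplicities and Littlewood-Richardson coefficients}\label{S:mult}

\subsection{}\label{EIII}
For $\CC^p\otimes\CC^q$ and for $SO_n$, both conjectures are proved in \cite[\S\S2.3, 4.3, 6.1]{GH}. So only the two exceptional Hermitian cases remain. Throughout this section $|\nu|=|\lambda|+|\mu|$.

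\begin{prop}
For $Spin_{10}$ acting on $\CC^{16}$, the multiplicity of $V_\nu$ in $V_\lambda\otimes V_\mu$ is $c^\nu_{\lambda\mu}$.
\end{prop}

\begin{proof}
Put $a=\lambda_1-\lambda_2$. In standard coordinates $\bar\lambda=\frac12(|\lambda|,a,a,a,\pm a)$, with a fixed sign. The first coordinates of $\bar\lambda$ and $\bar\mu$ add up to that of $\bar\nu$. So a vector of weight $\nu$ lies in the tensor product of the top eigenspaces for the first coordinate, and the multiplicity can be computed for the Levi factor $Spin_8$.

By triality these eigenspaces become spaces of harmonic polynomials on $\CC^8$, of degree $a$ in the case of $\lambda$. The invariants of three null vectors are freely generated by their three inner products. Hence the multiplicity is $1$ if the three values of $a$ satisfy the triangle inequalities, and $0$ otherwise. This is $c^\nu_{\lambda\mu}$.
\end{proof}

Conjecture~B holds in rank two \cite[\S4.3]{GH}, so Conjecture~A holds for $Spin_{10}$ as well.

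\subsection{}\label{EVII}
For $E_6$ we determine all the invariant trilinear forms.

\begin{prop}
For $E_6$ acting on $\CC^{27}$, put $c=c^\nu_{\lambda\mu}$. The multiplicity of $V_\nu$ in $V_\lambda\otimes V_\mu$ is $c(c+1)/2$. If $c\ne0$, then $S_\nu\subseteq S_\lambda\cdot S_\mu$.
\end{prop}

\begin{proof}
We use standard facts about the algebra $\mathcal J$ of Hermitian $3\times3$ octonionic matrices; see \cite{FK} and \cite[Ch.~14]{Ha}. The real form $K_0$ attached to $E_6/F_4$ acts on $\mathcal J$, and contragrediently on $\mathcal J^*\simeq\mathcal J$. Both actions preserve the determinant and the cone of non-negative elements.

Let $\mathcal F$ be the set of pairs $(x,\xi)\in\mathcal J\times\mathcal J^*$ of non-negative elements of rank one with $\langle x,\xi\rangle=0$. It is a single $K_0$-orbit. The tensors $x^a\otimes\xi^b$ form the $K_0$-orbit of a highest weight vector in an irreducible $E_6$-module $W_{a,b}$, whose dual is $W_{b,a}$. We may identify $V_\lambda^*$ with $W_{\lambda_1-\lambda_2,\lambda_2-\lambda_3}$.

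Write $W_{a_i,b_i}$, $i=1,2,3$, for $V_\lambda^*$, $V_\mu^*$, $V_\nu$. The space $I$ of invariant forms on their tensor product is a space of polynomial functions on $\mathcal F^3$, of degree $(a_i,b_i)$ in $(x_i,\xi_i)$. It contains all monomials of this multidegree in the eight invariants
\begin{equation}\label{eight}
\langle x_i,\xi_j\rangle\ \ (i\ne j),\qquad N(x_1,x_2,x_3),\qquad N(\xi_1,\xi_2,\xi_3).
\end{equation}
Here $N$ is the polarized determinant, which equals $\det(x_1+x_2+x_3)$ on elements of rank one. All eight functions are non-negative on $\mathcal F^3$.

\smallskip\noindent{\it Step 1: restriction to complex matrices is injective on $I$.}
Consider the dense open set where $N(x_1,x_2,x_3)>0$. Using $K_0$, make $x_1+x_2+x_3$ a scalar matrix. The $x_i$ are then proportional to a Jordan frame, which $F_4$ moves to the diagonal one. Now the $i$th row and column of $\xi_i$ vanish, so $\xi_i$ has just one entry above the diagonal. The group $Spin_8$ acts on these three entries through its three eight-dimensional representations. It can make two of them real, and $G_2$ then moves the third into $\CC$.

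\smallskip\noindent{\it Step 2: $\dim I\le c(c+1)/2$.}
A complex point of $\mathcal F$ has the form $(zz^*,\zeta^*\zeta)$, for a column $z$ and a row $\zeta$ with $\zeta z=0$. Let $L$ be the space of $SL_3$-invariant polynomial functions of three such pairs $(z_i,\zeta_i)$, of degrees $(a_i,b_i)$. Then $\dim L=c$. The restriction of an element of $I$ is invariant under $SL_3(\CC)\subset K_0$, so it has the form $\sum t_{kl}s_k\bar s_l$, where $(s_k)$ is a basis of $L$ with real coefficients. Complex conjugation extends to an automorphism of the octonions, and hence is induced by an element of $F_4$. Therefore $t_{kl}=t_{lk}$, and the bound follows from Step~1.

\smallskip\noindent{\it Step 3: the bound is attained by monomials in \eqref{eight}.}
Suppose that $c>0$. The functions \eqref{eight} restrict to the squared absolute values of
$$
\zeta_jz_i,\qquad\det(z_1,z_2,z_3),\qquad\det(\zeta_1,\zeta_2,\zeta_3),
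$$
and these generate the $SL_3$-invariants. Put $p=\prod_i\zeta_iz_{i+1}$ and $q=\prod_i\zeta_{i+1}z_i$, with indices modulo $3$. The product of the two determinants is $p+q$. So $L$ is spanned by the monomials that involve at most one of the determinants. The multidegree fixes such a monomial up to a power of $p/q$. Hence these monomials are $mp^iq^{c-1-i}$, $0\le i\le c-1$, for a fixed monomial $m$. The functions
$$
|m|^2\,|p|^{2i}\,|q|^{2j}\,|p+q|^{2k},\qquad i+j+k=c-1,
$$
are restrictions of monomials in \eqref{eight}. They are linearly independent because $p/q$ takes an open set of complex values. There are $c(c+1)/2$ of them, which proves the first assertion.

\smallskip
In particular, $I$ contains a non-zero non-negative form if $c>0$. Lemma~\ref{positive} then gives the required inclusion on $E_6/F_4=\{\det=1\}$. Restriction to this hypersurface is injective in each degree, so $S_\nu\subseteq S_\lambda\cdot S_\mu$.
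\end{proof}

This completes the proof of Theorem~\ref{main} for Hermitian $X$.

\section{The non-Hermitian cases}\label{S:gauss}

We show that $V_\nu\hookrightarrow V_\lambda\otimes V_\mu$ implies the conditions of Theorem~\ref{main}(b), and that these imply $S_\nu\subseteq S_\lambda\cdot S_\mu$. In row~1 the $S_\lambda$ are the homogeneous components of $S$, and there is nothing to prove. Subscripts $1,2,3$ on $a,b,c$ refer to $\lambda,\mu,\nu$.

\subsection{}
Suppose that $V_\nu\hookrightarrow V_\lambda\otimes V_\mu$. The multidegrees add up because $X$ is saturated. Moreover, the coadjoint orbits of a maximal compact subgroup through $\lambda,\mu,\nu$ contain elements $A,B,C$ with $A+B=C$ \cite{He}. We regard these as Hermitian operators.

Every invariant seminorm satisfies the triangle inequalities on $A,B,C$. This covers rows 2, 3, 4 and 6, and the function $a+2b$ in row~5. Indeed, $a+2b$ is the sum of the two largest eigenvalues on $\CC^{2n}$, or twice the largest eigenvalue on $\CC^9$. In row~6, $a+b$ is the difference of the extreme eigenvalues.

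For the other functions we use Weyl's inequalities $\gamma_{i+j-1}\le\alpha_i+\beta_j$ between the decreasingly ordered eigenvalues of $A$, $B$ and $A+B$. For $h=a$ in row~5 and $h=a+c$ in row~7, the second and third eigenvalues on the vector representation both equal $h/2$. The spectra are symmetric about $0$, so we may apply $\gamma_3\le\alpha_2+\beta_2$ to each of $C=A+B$, $A=C-B$ and $B=C-A$. Triality gives the other two functions in row~7.

In row~8, regard $\lambda$ as a partition with at most four parts, as in \ref{model}. Then $a+b=\lambda_1-\lambda_3$ and $b+c=\lambda_2-\lambda_4$. The sums $\lambda_1+\lambda_3$ and $\lambda_2+\lambda_4$ are degrees, and so are additive. The triangle inequalities for $a+b$ thus follow from
$$
\nu_1\le\lambda_1+\mu_1,\qquad\nu_3\le\lambda_1+\mu_3,\qquad\nu_3\le\lambda_3+\mu_1 .
$$
Those for $b+c$ follow by applying the same argument to $-A,-B,-C$.

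Finally, suppose that all $a_i$ vanish in row~5, or in row~4 with $n=2$. The three modules are then spaces of harmonic polynomials on $\CC^9$ or $\CC^5$. Invariants of three vectors are polynomials in their inner products, so $b_1+b_2+b_3$ is even.

\subsection{}\label{method}
From now on assume the conditions of Theorem~\ref{main}(b). Since the multidegrees add up, $h(\lambda)+h(\mu)+h(\nu)$ is even for each $h$. For the same reason it is enough to find a $K'$-submodule of highest weight $\bar\nu$ in $S_\lambda\cdot S_\mu$. So we may remove $K'$-invariant factors from $S_\lambda$ and $S_\mu$.

In rows 2--7 there is a non-degenerate $K'$-invariant symmetric form on $X$, which identifies vectors with linear functions. Let $\EE$ be the $K'$-invariant Gaussian functional on $S$ defined by $\EE e^{(\psi,x)}=e^{(\psi,\psi)/2}$. It suffices to find $f_1\in S_\lambda$, $f_2\in S_\mu$, and $f_3$ in a $K'$-submodule dual to $V_\nu$, with $\EE(f_1f_2f_3)\ne0$. Each $f_i$ will be a highest weight vector for its own Borel subgroup.

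\smallskip\noindent{\bf Rows 2 and 3.}
The group $K'$ is transitive on null lines. Choose null vectors $\psi_i$ with $(\psi_i,\psi_j)=1$ for $i\ne j$, and put $f_i=\psi_i^{a_i}$. Then $\EE\exp(\sum s_i\psi_i)=\exp(s_1s_2+s_2s_3+s_3s_1)$, in which $s_1^{a_1}s_2^{a_2}s_3^{a_3}$ has a positive coefficient.

\smallskip\noindent{\bf Row 6.}
As $n\ge3$, there are vectors $e_i$ and covectors $e_j^*$ with $(e_i,e_j^*)=1-\delta_{ij}$. Put $f_i=e_i^{p_i}(e_i^*)^{q_i}$, where $(p_i,q_i)=(a_i,b_i)$ for $i=1,2$ and $(p_3,q_3)=(b_3,a_3)$. By Wick's formula, $\EE(f_1f_2f_3)$ counts the matchings of the vectors with the covectors in which no $e_i$ is paired with an $e_i^*$. Our conditions say that $\sum p_i=\sum q_i$ and $p_i\le\sum_{j\ne i}q_j$. By Hall's theorem such a matching exists.

\subsection{}\label{config}
Rows 4, 5 and 7 all use one configuration. Let $[\ ,\ ]$ be the determinant on $\CC^2$. Choose $z_1,z_2,z_3$ with $[z_1,z_2]=[z_2,z_3]=[z_3,z_1]=1$, and let $n_i\in\mathfrak{sl}_2$ be the map $z\mapsto[z_i,z]z_i$. Let $U$ be the complexified Euclidean plane, $J$ the rotation by $\pi/2$, and $w_i$ the unit vector at angle $2\pi i/3$. On $Z=\CC^2\otimes U\otimes\CC^2$ the product of the three forms is symmetric. Put
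$$
\psi_i=\sqrt{-2}\;z_i\otimes w_i\otimes z_i,\qquad\gamma_i=n_i\otimes J\otimes1,\qquad T=t_1t_2+t_2t_3+t_3t_1 .
$$
The $\gamma_i$ are self-adjoint, and direct computation gives
$$
\Bigl(\sum t_i\gamma_i\Bigr)^2=T,\qquad(\psi_i,\psi_j)=1-\delta_{ij},\qquad
(\psi_i,\gamma_k\psi_j)=\begin{cases}\sqrt3&\text{if $i,j,k$ are distinct,}\\0&\text{otherwise.}\end{cases}
$$
If $\gamma$ is a traceless self-adjoint operator on a space of dimension $d$ and $\gamma^2=T$, the usual Gaussian integral gives the identity of formal series
\begin{equation}\label{gauss}
\EE\exp\Bigl((\psi,x)+\tfrac12(x,\gamma x)\Bigr)=(1-T)^{-d/4}\exp\frac{(\psi,\psi)+(\psi,\gamma\psi)}{2(1-T)} .
\end{equation}

\smallskip\noindent{\bf Rows 4 and 5.}
For $Sp_4\times SL_2$ take $X=Z$, with $Sp_4$ acting on $\CC^2\otimes U$. The image of $n_i\otimes J$ is the Lagrangian plane $z_i\otimes U$, which contains $z_i\otimes w_i$. So $(\psi_i,x)$ and $(x,\gamma_ix)$ are highest weight vectors for a common Borel subgroup, of weights $\varpi_1+\varpi'$ and $\varpi_2$. This remains true for $Sp_{2n}$ if we embed $Z$ in $X$ and extend $\gamma_i$ by zero on $Z^\perp$.

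For $Spin_9$, restrict to $Spin_5\times Spin_4$. The highest weight vectors of $\CC^{16}$ and $\CC^9$ generate submodules $Z$ and $\CC^5$. Clifford multiplication by $\CC^5$ preserves $Z$, so $\gamma_i$ extends to Clifford multiplication on $\CC^{16}$ by a vector of $\CC^5$. Again $(\psi_i,x)$ and $(x,\gamma_ix)$ are highest weight vectors for a common Borel subgroup, and $(\sum t_i\gamma_i)^2=T$.

In each case put $f_i=(\psi_i,x)^{a_i}(x,\gamma_ix)^{b_i}$. By \eqref{gauss}, with $d=8$ or $16$, the number $\EE(f_1f_2f_3)$ is a positive multiple of the coefficient of $\prod s_i^{a_i}t_i^{b_i}$ in
$$
(1-T)^{-d/4}\exp\Bigl(\frac1{1-T}\sum_{i<j}s_is_j\bigl(1+\sqrt3\,t_k\bigr)\Bigr).
$$
Here and below $k$ is the remaining index. All terms are non-negative. So we need only write this monomial as a product of monomials $s_is_j$, $t_it_j$ and $s_is_jt_k$.

Put $a_{ij}=(a_i+a_j-a_k)/2$. Our conditions say that these are non-negative integers and that $b_k-b_i-b_j\le a_{ij}$. If $b_k>b_i+b_j$ for some $k$, use $s_is_jt_k$ exactly $b_k-b_i-b_j$ times. Otherwise the $b_i$ satisfy the triangle inequalities. If their sum is even, use no cubic factor. If it is odd, use one factor $s_is_jt_k$ with $a_{ij}>0$. What remains is in each case a product of quadratic factors.

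This fails only if all $a_i$ vanish and the $b_i$ form a triangle with odd sum. By the parity condition we are then in row~4 with $n\ge3$. Choose $e_i$ and $e_j^*$ in complementary Lagrangians of $\CC^{2n}$ with $\omega(e_i,e_j^*)=1-\delta_{ij}$, and put
$$
f_i=\bigl((e_i\otimes z_1)(e_i^*\otimes z_2)+(e_i\otimes z_2)(-e_i^*\otimes z_1)\bigr)^{b_i}.
$$
All inner products among these linear factors are $0$ or $1$. The first summands alone give a positive contribution to $\EE(f_1f_2f_3)$, as in row~6.

\subsection{}\label{monoid}
For the last two rows we need a combinatorial fact.

\begin{lemma}
Let $a_i,b_i,c_i$, $i=1,2,3$, be non-negative integers. Suppose that each of the triples $(a_i+b_i)$, $(b_i+c_i)$, $(a_i+c_i)$ has even sum and satisfies the triangle inequalities. Then $\prod s_i^{a_i}t_i^{b_i}u_i^{c_i}$ is a product of monomials
\begin{equation}\label{gens}
s_is_j,\qquad t_it_j,\qquad u_iu_j,\qquad s_it_ju_k\qquad(i,j,k\text{ distinct}).
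\end{equation}
\end{lemma}

\begin{proof}
Encode the exponents by the $3\times3$ matrix whose $k$th column has entries $(a_i+a_j-a_k)/2$, $(b_i+b_j-b_k)/2$ and $(c_i+c_j-c_k)/2$. The hypotheses say that any two entries in a common row or column add up to a non-negative integer. In particular, the entries are all integers or all halves of odd integers. The quadratic monomials in \eqref{gens} correspond to the matrix units. The cubic ones correspond to the matrices $H-\Pi$, where $H$ has all entries $\frac12$ and $\Pi$ is a permutation matrix.

If all entries are non-negative integers, we are done. Otherwise choose $\Pi$ whose support contains all negative entries; they lie in distinct rows and columns. We claim that in every row and column the two entries off $\Pi$ have positive sum. If no entry is negative, all are at least $\frac12$. If some entry is negative, the other four entries in its row and column are positive and off $\Pi$, and every row and column contains one of them. This proves the claim. So subtracting $H-\Pi$ preserves the hypotheses, and we conclude by induction on the degree.
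\end{proof}

\noindent{\bf Row 7.}
Under $Spin_3\times Spin_5=SL_2\times Sp_4$ we have $X=Z\oplus Z$, where $Sp_4$ now acts on the last two factors $U\otimes\CC^2$. The vector representation, viewed in $S$, contains the copy of $\mathfrak{sl}_2$ formed by the functions $(x,nx')$ of $(x,x')\in Z\oplus Z$. Embed the subgroup so that $SL_2$ has the torus coordinate $\varepsilon_1$ and $Sp_4$ has $\varepsilon_2,\varepsilon_4$. The highest weight vectors of weights $\varpi_3,\varpi_1,\varpi_4$ then have the form $z\otimes y$, $[z,\cdot]z$, $z\otimes y'$, where $y,y'$ span a Lagrangian plane. All such triples are conjugate.

Hence $(\psi_i,x)$, $(x,n_ix')$ and $(J\psi_i,x')$ are highest weight vectors for a common Borel subgroup. Let $f_i$ be their product with exponents $a_i,b_i,c_i$. Apply \eqref{gauss} to
$$
\psi=\Bigl(\sum s_i\psi_i,\ \sum u_iJ\psi_i\Bigr),\qquad\gamma(x,x')=\sum t_i\,(n_ix',-n_ix).
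$$
The resulting generating function is
$$
(1-T)^{-4}\exp\Bigl(\frac1{1-T}\Bigl(\sum_{i<j}(s_is_j+u_iu_j)+\sqrt3\sum_{i,j,k\text{ distinct}}s_it_ju_k\Bigr)\Bigr).
$$
By the lemma, $\EE(f_1f_2f_3)>0$.

\subsection{}
{\bf Row 8.}
Let $V=\CC^4$ and $W=V\oplus\CC e=\CC^5$, so that $S=\Sym(\wedge^2W)$. We pair $S$ with $\Sym(\wedge^2W^*)$ by differentiation. The Pfaffians of size four give an $SL(W)$-equivariant map $\eta\mapsto P_\eta$ from $W^*$ to $S$, with $P_{e^*}=x_{12}x_{34}-x_{13}x_{24}+x_{14}x_{23}$. Define $P_{\eta'}$ for $\eta'\in W$ dually. For $L\in\wedge^2W$, $L'\in\wedge^2W^*$ and $\tau=\langle\eta,\eta'\rangle$ we claim that
\begin{equation}\label{five}
\bigl\langle e^{L+P_\eta},\,e^{L'+P_{\eta'}}\bigr\rangle=(1-\tau)^{-3}e^{Q/(1-\tau)},
\end{equation}
where
$$
Q=\langle L,L'\rangle-\langle\iota_\eta L,\iota_{\eta'}L'\rangle+\tfrac12L\wedge L\wedge\eta'+\tfrac12L'\wedge L'\wedge\eta .
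$$
By invariance and density we may assume that $\eta=\tau e^*$ and $\eta'=e$. The four variables $x_{i5}$ then occur only linearly in the exponents. The other six form three pairs, and \eqref{five} follows by applying to each pair the identity
$$
e^{\partial_x\partial_y+p'\partial_x+q'\partial_y}\,e^{\tau xy+px+qy}\Big|_{x=y=0}=\frac1{1-\tau}\exp\frac{pp'+qq'+pq+\tau p'q'}{1-\tau}.
$$

Describe three flags in $V$ by vectors $v_i$, decomposable bivectors $\pi_i$ and covectors $\xi_i$. Let $\pi_3^*\in\wedge^2V^*$ be the form $\pi_3\wedge\cdot\,$. Substitute
\begin{align*}
L&=\sum_{i=1}^2(s_i\,v_i\wedge e+t_i\pi_i),&\eta&=u_1\xi_1+u_2\xi_2,\\
L'&=s_3\,\xi_3\wedge e^*+t_3\pi_3^*,&\eta'&=u_3v_3+e .
\end{align*}
The coefficient of $\prod s_i^{a_i}t_i^{b_i}u_i^{c_i}$ in \eqref{five} is a positive multiple of $\langle f_1f_2,\,f_3e^{P_e}\rangle$. Here $f_1\in S_\lambda$, $f_2\in S_\mu$, and $f_3$ generates an $SL(V)$-module dual to $V_\nu$. Since $P_e$ is $SL(V)$-invariant, it suffices to make this coefficient non-zero.

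The incidence relations leave eleven monomials in $\tau$ and $Q$. With $\{i,j\}=\{1,2\}$, their coefficients are, up to sign,
\begin{align*}
t_1t_2&:\ \pi_1\wedge\pi_2,&s_is_3&:\ \xi_3(v_i),&s_it_ju_3&:\ v_i\wedge\pi_j\wedge v_3,\\
t_it_3&:\ \pi_i\wedge\pi_3,&u_iu_3&:\ \xi_i(v_3),&s_3t_ju_i&:\ \langle\pi_j,\xi_i\wedge\xi_3\rangle .
\end{align*}
We can make all eleven coefficients equal to $1$. First choose three pairwise transversal planes and scale the $\pi_i$. Write $v_3=y_1+y_2$ with $y_i$ in the $i$th plane, and choose $\xi_3$ with $\xi_3(y_1)=-\xi_3(y_2)\ne0$. The two coefficients that involve $v_i$ are then independent linear forms on the $i$th plane. Likewise, the two that involve $\xi_i$ are independent linear forms on its annihilator.

With this choice, every product of the eleven monomials has a positive coefficient in \eqref{five}. Since $a+c$ is the degree in $V$, our exponents satisfy
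$$
(a_1+c_1)+(a_2+c_2)-(a_3+c_3)=0 .
$$
So Lemma~\ref{monoid} applies. The left side is non-negative on the fifteen monomials \eqref{gens} and vanishes on exactly our eleven. Hence only these occur in the factorization given by the lemma. This completes the proof of Theorem~\ref{main}. \qed

\begin{thebibliography}{BCI}

\bibitem[BR]{BR} C. Benson and G. Ratcliff, \emph{A classification of multiplicity free actions}, J. Algebra \textbf{181} (1996), 152--186.

\bibitem[BG]{BG} P. Bravi and J. Gandini, \emph{On the multiplication of spherical functions of reductive spherical pairs of type A}, Canad. J. Math., published online 2021; arXiv:2106.04893.

\bibitem[BCI]{BCI} P. B\"urgisser, M. Christandl and C. Ikenmeyer, \emph{Even partitions in plethysms}, J. Algebra \textbf{328} (2011), 322--329.

\bibitem[DW]{DW} H. Derksen and J. Weyman, \emph{Semi-invariants of quivers and saturation for Littlewood-Richardson coefficients}, J. Amer. Math. Soc. \textbf{13} (2000), 467--479.

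\bibitem[FK]{FK} J. Faraut and A. Kor\'anyi, \emph{Analysis on symmetric cones}, Oxford University Press, 1994.

\bibitem[GG]{GG} C. D. Godsil and I. Gutman, \emph{On the matching polynomial of a graph}, Algebraic methods in graph theory (Szeged, 1978), North-Holland, 1981, 241--249.

\bibitem[GH]{GH} W. Graham and M. Hunziker, \emph{Multiplication of polynomials on Hermitian symmetric spaces and Littlewood-Richardson coefficients}, Canad. J. Math. \textbf{61} (2009), 351--372; arXiv:math/0605691.

\bibitem[Ha]{Ha} F. R. Harvey, \emph{Spinors and calibrations}, Academic Press, 1990.

\bibitem[He]{He} G. J. Heckman, \emph{Projections of orbits and asymptotic behavior of multiplicities for compact connected Lie groups}, Invent. Math. \textbf{67} (1982), 333--356.

\bibitem[Hel]{Hel} S. Helgason, \emph{Groups and geometric analysis}, Academic Press, 1984.

\bibitem[HU]{HU} R. Howe and T. Umeda, \emph{The Capelli identity, the double commutant theorem, and multiplicity-free actions}, Math. Ann. \textbf{290} (1991), 565--619.

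\bibitem[Ka]{Kac} V. G. Kac, \emph{Some remarks on nilpotent orbits}, J. Algebra \textbf{64} (1980), 190--213.

\bibitem[Kn]{Kn} F. Knop, \emph{Some remarks on multiplicity free spaces}, Representation theories and algebraic geometry (Montreal, 1997), Kluwer, 1998, 301--317.

\bibitem[KT]{KT} A. Knutson and T. Tao, \emph{The honeycomb model of $GL_n(\CC)$ tensor products I}, J. Amer. Math. Soc. \textbf{12} (1999), 1055--1090.

\bibitem[Le]{Le} A. Leahy, \emph{A classification of multiplicity free representations}, J. Lie Theory \textbf{8} (1998), 367--391.

\bibitem[Rud]{Rud} W. Rudin, \emph{Function theory in the unit ball of $\CC^n$}, Springer, 1980.

\bibitem[Rui]{Rui} G. C. M. Ruitenburg, \emph{Invariant ideals of polynomial algebras with multiplicity free group action}, Compositio Math. \textbf{71} (1989), 181--227.

\bibitem[Sa]{Sa} N. Safonkin, \emph{Remarks on Stanley's conjecture for Macdonald polynomials}, arXiv:2612.37640.

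\bibitem[St]{St} R. P. Stanley, \emph{Some combinatorial properties of Jack symmetric functions}, Adv. Math. \textbf{77} (1989), 76--115.

\end{thebibliography}

\end{document}
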